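\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\Ret}{\mathbf{Ret}}
\newcommand{\Get}{\mathbf{Get}}
\newcommand{\eat}{\mathit{eat}}
\newcommand{\rep}{\mathit{rep}}
\newcommand{\out}{\mathit{out}}
\newcommand{\unfold}{\mathit{unfold}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\tl}{\mathit{tl}}
\newcommand{\fby}{\mathbin{;}}
\newcommand{\pre}[1]{(#1\,;)}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\lceil #1\rceil}

\title{A short proof of completeness for stream processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hancock, Pattinson and Ghani showed that every continuous function between
streams of discrete values is represented by an element of a nested fixed
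point. We give a shorter proof. A single infinite descent shows that each such
function is described by a well-founded tree whose leaves hold the first output
and a function for the rest. Unfolding these trees gives a representative, and
its correctness needs no further analysis of the trees. The theorem for
discrete-valued functions, which the original proof starts from, becomes a
corollary. We also recover the constructive form of the original theorem and the
correctness of both composition operators.
\end{abstract}

\section*{Introduction}

The subject of this paper is the representation of continuous functions
\[
   f : A^\omega \Ra B^\omega ,
\]
where $A$ and $B$ are arbitrary discrete spaces, by programs that read and write
one item at a time. Hancock, Pattinson and Ghani \cite{HPG} proposed as the type
of such programs the nested fixed point
\[
   P_A B = (\nu X)(\mu Y)\; B\times X + Y^A .
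\]
The inner fixed point makes a program stop reading and write something, and the
outer one lets it repeat this for ever. Their main theorem says that the
representation is \emph{complete}: every continuous $f$ is computed by an
element of $P_A B$.

Their proof begins with the theorem, going back in spirit to Brouwer, that a
continuous function with discrete values is computed by a well-founded tree.
This supplies a tree for the first output of $f$. But that theorem says nothing
about the input which the tree leaves unread, or about what should be done with
it. The missing information is added to the tree by a second recursion, and is
verified by an induction inside a bisimulation argument. A later proof by Garner
\cite{Garner} first characterises the space of continuous functions by a
universal property, in a category of bimodels.

Both detours can be avoided by asking more of the tree at the outset. Take for
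example the function on streams of integers
\[
   f(a_0,a_1,a_2,\ldots) = (a_0+a_1,\; a_1+a_2,\; \ldots).
\]
A tree for its first output reads $a_0$ and $a_1$ and arrives at a leaf labelled
$a_0+a_1$. We ask that the leaf also name a function that turns the unread input
into the rest of the output. Here it is $\beta\mapsto f(a_1\fby\beta)$. A tree
with correct labels of this kind will be called an \emph{expansion} of $f$.

The point is that expansions are no harder to find than trees for the first
output. The usual descent argument for the discrete case needs only two closure
properties, and expansions have both. Once every function has an expansion, a
program for $f$ runs the expansion of $f$, writes the item at the leaf, and
carries on with the function named there. The descent is classical and the
unfolding is a standard technique. Our contribution is to join them at this
invariant, so that the intermediate constructions of the earlier proofs drop
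out.

The plan is as follows.
\begin{itemize}
\item Section~\ref{sec:prelim}: notation, and the definitions needed to state
  the theorem.
\item Section~\ref{sec:stream}: the proof of completeness. It uses no earlier
  representation theorem.
\item Section~\ref{sec:discrete}: we deduce the discrete case. We also prove the
  theorem for the particular representatives chosen in \cite{HPG},
  constructively relative to the discrete case.
\item Section~\ref{sec:comp}: the same method applied to composition.
\item Section~\ref{sec:concl}: comparison with other proofs, and the sources of
  the ideas.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

Definitions and notation follow \cite{HPG}. Composition of functions is written
with `$\cdot$'. The sets $A$, $B$ and $C$ may be of any size.

\subsection{Streams}

A stream $\alpha : A^\omega$ has a head $\hd\,\alpha$, a tail $\tl\,\alpha$, and
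for each $n$ a prefix $\overline{\alpha}n$ of length $n$. The stream with head
$a$ and tail $\alpha$ is $a\fby\alpha$, and $\pre{a}$ is the function
$\alpha\mapsto a\fby\alpha$. Concatenation is written $\frown$.

A function $f : A^\omega\to B^\omega$ is \emph{continuous} if for all $\alpha$
and $m$ there is an $n$ such that the first $m$ items of
$f(\overline{\alpha}n\frown\beta)$ do not depend on $\beta$. A function
$d : A^\omega\to B$ is continuous if for all $\alpha$ there is an $n$ such that
$d(\overline{\alpha}n\frown\beta)$ does not depend on $\beta$. The arrow $\Ra$
denotes a set of continuous functions. If $f$ is continuous then so are
$\hd\cdot f$, $\tl\cdot f$ and $f\cdot\pre{a}$.

\subsection{Trees and processors}

The initial algebra $T_A X=(\mu Y)\,X+Y^A$ consists of the well-founded trees
generated by $\Ret\,x$, for $x:X$, and $\Get\,\phi$, for $\phi : A\to T_A X$.
Running a tree on a stream returns the label of a leaf and the unread input:
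\[
  \eat\,(\Ret\,x)\,\alpha = \pr{x,\alpha},
  \qquad
  \eat\,(\Get\,\phi)\,(a\fby\alpha) = \eat\,(\phi\,a)\,\alpha .
\]
A function $k : X\to X'$ acts on trees by relabelling leaves:
$T_Ak\,(\Ret\,x)=\Ret\,(k\,x)$ and
$T_Ak\,(\Get\,\phi)=\Get\,(T_Ak\cdot\phi)$. Relabelling does not change the path
taken, so
\begin{equation}\label{eq:nat}
  \eat\,t\,\alpha=\pr{x,\beta}
  \quad\text{implies}\quad
  \eat\,(T_Ak\,t)\,\alpha=\pr{k\,x,\beta}.
\end{equation}
(Induct on $t$. At $\Ret\,x$ this is the definition, and at $\Get\,\phi$ both
sides pass to the branch $\hd\,\alpha$ and the stream $\tl\,\alpha$.)

The set of \emph{processors} is the final coalgebra
$P_AB=(\nu X)\,T_A(B\times X)$, with structure map
$\out : P_AB\cong T_A(B\times P_AB)$. Any $\gamma : S\to T_A(B\times S)$
determines a function $r=\unfold\,\gamma : S\to P_AB$, which satisfies
\begin{equation}\label{eq:unfold}
  \out\,(r\,s)=T_A(1\times r)\,(\gamma\,s).
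\end{equation}
The function $\eat_\infty\,p : A^\omega\to B^\omega$ represented by a processor
$p$ is defined corecursively by
\begin{equation}\label{eq:eatinf}
  \eat_\infty\,p\,\alpha = b\fby\eat_\infty\,q\,\beta,
  \qquad\text{where }\ \eat\,(\out\,p)\,\alpha=\pr{\pr{b,q},\beta}.
\end{equation}
It is continuous, because $m$ outputs take $m$ calls of $\eat$, each of which
inspects only the finitely many items it consumes.

\section{Stream codomain}
\label{sec:stream}

\subsection{Definition of expansions}

Let $S$ be a set of states, where each state $s$ stands for a function
$\hat s : A^\omega\to B^\omega$. Until Section~\ref{sec:comp} the states will
simply be the continuous functions, each standing for itself.

A tree $t : T_A(B\times S)$ \emph{expands} a function $f : A^\omega\to B^\omega$
if, for every $\alpha$,
\[
  \eat\,t\,\alpha=\pr{\pr{b,s},\beta}
  \quad\text{implies}\quad
  f\,\alpha=b\fby\hat s\,\beta .
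\]
The two equations defining $\eat$ give at once two rules for building
expansions.
\begin{description}
\item[\normalfont(Write)] If $f=\pre{b}\cdot\hat s$, then $\Ret\,\pr{b,s}$
  expands $f$.
\item[\normalfont(Read)] If $\phi\,a$ expands $f\cdot\pre{a}$ for every $a:A$,
  then $\Get\,\phi$ expands $f$.
\end{description}

\subsection{Completeness}

\begin{lem}\label{lem:unfold}
If $\gamma\,s$ expands $\hat s$ for every state $s$, then
$\eat_\infty(\unfold\,\gamma\,s)=\hat s$ for every $s$.
\end{lem}

\begin{proof}
Put $r=\unfold\,\gamma$. Given $s$ and $\alpha$, let
$\eat\,(\gamma\,s)\,\alpha=\pr{\pr{b,s'},\beta}$. By \eqref{eq:nat} and
\eqref{eq:unfold}, $\eat\,(\out\,(r\,s))\,\alpha=\pr{\pr{b,r\,s'},\beta}$. So
\eqref{eq:eatinf} and the hypothesis give
\[
  \eat_\infty\,(r\,s)\,\alpha=b\fby\eat_\infty\,(r\,s')\,\beta,
  \qquad
  \hat s\,\alpha=b\fby\hat s'\,\beta .
\]
By induction on $n$, for all $s$ and $\alpha$ together, these two streams agree
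in their first $n$ places.
\end{proof}

\begin{thm}[Completeness for stream-valued functions]\label{thm:main}
There is a function $\rep_\infty : (A^\omega\Ra B^\omega)\to P_AB$ such that
\[
   \eat_\infty\cdot\rep_\infty = 1_{A^\omega\Ra B^\omega}.
\]
\end{thm}

\begin{proof}[Proof (classical)]
Take $S=(A^\omega\Ra B^\omega)$ and $\hat f=f$. For $f:S$ and a finite list $c$,
write $f_c$ for the continuous function $\beta\mapsto f(c\frown\beta)$.

Suppose that $f$ has no expansion. By (Read), whenever $f_c$ has none, there is
an $a$ such that $f_{c\frown a}=f_c\cdot\pre{a}$ has none. Starting from the
empty list, we obtain a stream $\alpha$ such that no $f_{\overline{\alpha}n}$
has an expansion. But $f$ is continuous at $\alpha$, so one of these functions,
say $g$, has a constant head $b$. Then $g=\pre{b}\cdot(\tl\cdot g)$, and (Write)
gives it an expansion, a contradiction.

So we may choose an expansion $\gamma\,f$ of each $f$. By
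Lemma~\ref{lem:unfold}, $\rep_\infty=\unfold\,\gamma$ is as required.
\end{proof}

That completes the proof. Like the classical argument in \cite{HPG}, it uses the
axiom of choice. Two remarks show how it reads in other settings.

\smallskip\noindent
Remark: dependent choice is enough. If $A$ is empty, take for $\gamma\,f$ the
$\Get$ node with no branches. Otherwise allow (Read) only when $\hd\cdot f$ is
not constant. By induction on derivations, the two rules then produce at most
one tree for each $f$. The descent shows that they produce at least one, and
only the construction of $\alpha$ now involves a choice. The resulting processor
writes each item as soon as it and its predecessors are determined.

\smallskip\noindent
Remark: in a type theory where existence proofs supply witnesses, the descent
can be replaced by monotone bar induction. The lists $c$ for which
$\hd\cdot f_c$ is constant form a monotone bar. The property `$f_c$ has an
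expansion' holds on this bar by (Write), and passes from all the $c\frown a$ to
$c$ by (Read). Hence it holds of the empty list.

\section{Discrete codomain}
\label{sec:discrete}

A tree $t:T_AB$ \emph{represents} $d : A^\omega\to B$ if
$\pi_0\cdot\eat\,t=d$, where $\pi_0$ is the first projection. In \cite{HPG} the
stream case is derived from the discrete case, for a specific choice of
$\rep_\infty$, and that derivation is constructive. This section recovers both
the discrete case and that sharper statement.

\subsection{Completeness}

\begin{cor}[Completeness for discrete-valued functions]\label{cor:discrete}
There is a function $\rep : (A^\omega\Ra B)\to T_AB$ such that $\rep\,d$
represents $d$ for every $d$.
\end{cor}

\begin{proof}
Let $f\,\alpha$ be the stream all of whose items are $d\,\alpha$, and let $p$ be
the processor that Theorem~\ref{thm:main} assigns to $f$. By \eqref{eq:nat} and
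\eqref{eq:eatinf}, the tree $T_A\pi_0\,(\out\,p)$ represents $\hd\cdot f=d$.
\end{proof}

\subsection{From \(\rep\) to \(\rep_\infty\)}

Now let $\rep$ be any function with the property in
Corollary~\ref{cor:discrete}. The construction of \cite[\S3.2]{HPG} is
$\unfold\,(\rho\cdot\tau)$, where
\begin{align*}
  \tau\,f &= \pr{\rep\,(\hd\cdot f),\ \tl\cdot f},\\
  \rho\,\pr{\Ret\,b,\ g} &= \Ret\,\pr{b,g},\\
  \rho\,\pr{\Get\,\phi,\ g} &= \Get\,\bigl(\lambda a.\ \rho\,\pr{\phi\,a,\ g\cdot\pre{a}}\bigr).
\end{align*}
The two clauses for $\rho$ are instances of our two rules.

\begin{thm}[Completeness relative to the discrete case]\label{thm:relative}
For any such $\rep$, the function $\unfold\,(\rho\cdot\tau)$ is a right inverse
of $\eat_\infty$.
\end{thm}

\begin{proof}[Proof (constructive)]
By Lemma~\ref{lem:unfold} it suffices to show that if $t$ represents
$\hd\cdot f$, then $\rho\,\pr{t,\tl\cdot f}$ expands $f$. Induct on $t$, for all
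$f$. If $t=\Ret\,b$, then $f=\pre{b}\cdot(\tl\cdot f)$, and (Write) applies. If
$t=\Get\,\phi$, then $\phi\,a$ represents $\hd\cdot f\cdot\pre{a}$. So
$\rho\,\pr{\phi\,a,\ \tl\cdot f\cdot\pre{a}}$ expands $f\cdot\pre{a}$ for every
$a$, and (Read) applies.
\end{proof}

\section{Composition}
\label{sec:comp}

The remaining result of \cite{HPG} is that two operations on processors
represent composition. It is another instance of Lemma~\ref{lem:unfold}, with
output alphabet $C$.

\subsection{Definition of the operations}

Let $S=T_B(C\times P_BC)\times T_A(B\times P_AB)$, and define
$\chi : S\to T_A(C\times S)$ by
\begin{align}
  \chi\,\pr{\Ret\,\pr{c,p},\ v}
     &= \Ret\,\pr{c,\pr{\out\,p,\ v}}, \label{eq:c1}\\
  \chi\,\pr{\Get\,\phi,\ \Ret\,\pr{b,q}}
     &= \chi\,\pr{\phi\,b,\ \out\,q}, \label{eq:c2}\\
  \chi\,\pr{u,\ \Get\,\psi}
     &= \Get\,\bigl(\lambda a.\ \chi\,\pr{u,\ \psi\,a}\bigr). \label{eq:c3}
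\end{align}
Clauses \eqref{eq:c1} and \eqref{eq:c3} overlap. Preferring \eqref{eq:c1} gives
\emph{lazy} composition. Preferring \eqref{eq:c3} gives \emph{greedy}
composition, which \cite{HPG} credits to Altenkirch and Swierstra. Either way,
$\chi$ is defined by recursion on the first tree with a subordinate recursion on
the second. For $p:P_BC$ and $q:P_AB$ put
$p\otimes q=\unfold\,\chi\,\pr{\out\,p,\ \out\,q}$.

\subsection{Correctness}

\begin{thm}[Correctness of composition]
For both lazy and greedy composition,
$\eat_\infty(p\otimes q)=\eat_\infty\,p\cdot\eat_\infty\,q$.
\end{thm}

\begin{proof}
Write $\den{u}$ for $\eat_\infty(\out^{-1}u)$. By \eqref{eq:eatinf} and the
definition of $\eat$,
\[
  \den{\Ret\,\pr{b,q}}=\pre{b}\cdot\den{\out\,q},
  \qquad
  \den{\Get\,\phi}\cdot\pre{a}=\den{\phi\,a}.
\]
Let the state $\pr{u,v}$ stand for $\den{u}\cdot\den{v}$. By
Lemma~\ref{lem:unfold} it suffices to show that $\chi\,s$ expands $\hat s$,
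which we do by induction along the recursion defining $\chi$.

In case \eqref{eq:c1}, $\hat s=\pre{c}\cdot\den{\out\,p}\cdot\den{v}$, and
(Write) applies. In case \eqref{eq:c2},
$\hat s=\den{\Get\,\phi}\cdot\pre{b}\cdot\den{\out\,q}
=\den{\phi\,b}\cdot\den{\out\,q}$, so the claim is the induction hypothesis. In
case \eqref{eq:c3}, $\hat s\cdot\pre{a}=\den{u}\cdot\den{\psi\,a}$, and (Read)
applies to the induction hypothesis.
\end{proof}

\section{Conclusion, related work}
\label{sec:concl}

Apart from the naturality \eqref{eq:nat} of $\eat$, the proof of
Theorem~\ref{thm:main} consists of one descent and one induction on the position
in the output.

The proof in \cite{HPG} contains a descent of the same length, for the discrete
case, and we have taken its pattern from there; see also
\cite{Dummett,TvD}. That proof goes on to define $\tau$ and $\rho$. It then uses
the fact that $\rho$ and relabelling preserve shapes and first components to
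compare heads, and makes a further induction over trees to compare tails. These
steps are absent from Section~\ref{sec:stream}. The functions $\tau$ and $\rho$
appear in Section~\ref{sec:discrete} only so that we can prove the theorem in
exactly its original form. The use of residual functions as states is also from
\cite{HPG}.

The closest later work is Garner's \cite{Garner}, which Yoshida \cite{Yoshida}
extends to free algebraic theories. Garner proves that $A^\omega\Ra B^\omega$ is
the terminal $B$-ary comagma in the category of $A$-ary magmas, and obtains a
right inverse of $\eat_\infty$ from universal properties. His theorem says more
than completeness. It implies that each continuous function has an expansion,
and that the expansion is unique up to a congruence. Our proof shows that
completeness needs only the existence half, and that this can be had directly,
without the congruence, copowers of magmas, or bimodels. The early-writing
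processors of our first remark are in the spirit of his normal forms.

The rules (Write) and (Read) are the stream analogues of the two clauses in
Berger's coinductive definition of uniform continuity for real functions
\cite{Berger}, from which he extracts trees like those in $P_AB$. His trees are
finitely branching, whereas here $A$ is arbitrary and continuity is only
pointwise. Lemma~\ref{lem:unfold} is a concrete case of the uniqueness of
solutions in a corecursive algebra, in the sense of Capretta, Uustalu and Vene
\cite{CUV}.

The policy of writing whatever the input so far determines is much older. It is
the usual way to induce a continuous function from a monotone map on finite
lists \cite[Proposition~2.6]{Kechris}. To reach Theorem~\ref{thm:main} by that
route, one must still cut the monotone map into well-founded trees, assemble
them into an element of $P_AB$, and check that $\eat_\infty$ recovers the
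function. Expansions produce the trees and their correctness together. They also
require no test for constancy once a discrete representative is given, which is
why the same lemma yields the constructive Theorem~\ref{thm:relative}.

Representations of functions on other final coalgebras are studied in
\cite{GHP,Hyvernat}. Lemma~\ref{lem:unfold} makes no use of continuity, so in
seeking a similar proof there, the main task would be to find the right
counterpart of the descent. We have not pursued this.

\end{document}
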